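# Hitting Meets Packing for Cycles: The Optimal Dependence on $k+\ell$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cycle-HitPack asks whether $k$ deletable vertices can be removed from a graph so that no $\ell$ vertex-disjoint cycles remain. Focke et al. solved it in time $2^{\mathrm{poly}(p)}\cdot n^{O(1)}$, where $p=k+\ell$. We give a deterministic algorithm with running time $2^{O(p\log^2p/\log\log p)}\cdot n^{O(1)}$ and prove that this exponent is optimal under the $k\times k$ Clique Hypothesis. Assuming only $\mathrm{FPT}\ne\mathrm{W}[1]$, we rule out time $2^{O(p)}\cdot n^{O(1)}$. Along the way we solve Cycle Packing in time $2^{O(\ell\log\ell)}\cdot n^{O(1)}$, which improves the $2^{O(\ell\log^2\ell/\log\log\ell)}$ dependence of Lokshtanov, Mouawad, Saurabh and Zehavi.

## 1 Introduction

Two classic problems concern the cycles of a graph. Feedback Vertex Set asks whether $k$ vertices can hit all of them, and Cycle Packing asks whether $\ell$ of them are pairwise vertex-disjoint. The Erdős–Pósa theorem [4] relates the two: a graph without $\ell$ disjoint cycles has a feedback vertex set of size $O(\ell\log\ell)$.

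Focke, Frei, Li, Marx, Schepper, Sharma and Węgrzycki [5] introduced a common generalization. Write $\nu(G)$ for the maximum number of vertex-disjoint cycles in $G$.

> **Cycle-HitPack**
>
> **Input:** An $n$-vertex graph $G$, a set $U\subseteq V(G)$ of undeletable vertices, and integers $k\ge0$ and $\ell\ge1$.
>
> **Question:** Does some $S\subseteq V(G)\setminus U$ with $|S|\le k$ satisfy $\nu(G-S)<\ell$?

We call such a set $S$ a *solution* and put $p=k+\ell$. The case $\ell=1$ contains Feedback Vertex Set, and the case $k=0$ is the complement of Cycle Packing.

The guiding question of [5] is how much harder a combined problem can be than its two base problems. For the parameter $p$, they gave an algorithm with running time $2^{\mathrm{poly}(p)}\cdot n^{O(1)}$. The exponent in their proof is $p^{13}$ up to logarithmic factors, and we know of no later improvement. By comparison, Feedback Vertex Set can be solved in time $2^{O(k)}\cdot n^{O(1)}$ [8]. The best bound we know for Cycle Packing is $2^{O(\ell\log^2\ell/\log\log\ell)}\cdot n$, due to Lokshtanov, Mouawad, Saurabh and Zehavi [10].

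**Algorithms.** Our main result makes the exponent nearly linear.

**Theorem 1.1.** *Cycle-HitPack can be solved in time $2^{O(p\log^2p/\log\log p)}\cdot n^{O(1)}$. It can also be solved in time $2^{O(p\log p+k\log^2p)}\cdot n^{O(1)}$.*

The proof uses a faster algorithm for the packing problem as a subroutine.

**Theorem 1.2.** *In time $2^{O(\ell\log\ell)}\cdot n^{O(1)}$, one can find $\ell$ vertex-disjoint cycles in a graph or determine that they do not exist.*

Both algorithms are deterministic. Unlike the algorithm of [10], they use exponential space.

**Lower Bounds.** The running-time lower bounds in [5] assume the Exponential-Time Hypothesis. Refutations of that hypothesis were reported in October 2026 (see [11] for references), so we avoid it. We use a hypothesis proposed by Szeider [12] for a problem of Lokshtanov, Marx and Saurabh [9]. As discussed in [11], the reported algorithms are not known to affect it.

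**Hypothesis 1.3 ($k\times k$ Clique Hypothesis).** *No deterministic algorithm decides in time $2^{o(q\log q)}$ whether a graph on the vertex set $[q]\times[q]$ has a clique with one vertex in every row.*

**Theorem 1.4.** *Assuming Hypothesis 1.3, Cycle-HitPack has no deterministic algorithm with running time $2^{o(p\log^2p/\log\log p)}\cdot n^{O(1)}$.*

Under this hypothesis, Theorem 1.1 is therefore optimal. By Theorem 1.2, the combined problem is also strictly harder than both base problems. A weaker assumption already separates it from Feedback Vertex Set.

**Theorem 1.5.** *Unless $\mathrm{FPT}=\mathrm{W}[1]$, Cycle-HitPack has no deterministic algorithm with running time $2^{O(p)}\cdot n^{O(1)}$.*

| Problem | Earlier upper bound | New upper bound | New lower bound |
|---|---|---|---|
| Cycle Packing | $2^{O(\ell\log^2\ell/\log\log\ell)}$ [10] | $2^{O(\ell\log\ell)}$ | |
| Cycle-HitPack | $2^{\mathrm{poly}(p)}$ [5] | $2^{O(p\log^2p/\log\log p)}$ | no $2^{o(p\log^2p/\log\log p)}$ |

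*Table 1: The main results, without polynomial factors. The lower bound assumes Hypothesis 1.3.*

**Discussion and Open Problems.** Several questions remain.

- Can Cycle Packing be solved in time $2^{o(\ell\log\ell)}\cdot n^{O(1)}$?
- Our lower bounds use undeletable vertices. Do they hold for $U=\varnothing$?
- Does Theorem 1.4 follow from $\mathrm{FPT}\neq\mathrm{W}[1]$ alone?

## 2 Technical Overview

### 2.1 Algorithmic Results

**Cycle Packing.** Following [10], we first delete $O(\ell)$ vertices, called *hubs*, so that the rest of the graph is a subdivision of a graph of size $\mathrm{poly}(\ell)$ with trees attached. The new ingredient is a counting bound: a graph with $m$ edges and no $\ell$ disjoint cycles has only $m^{O(\ell)}$ cycle packings. It follows from a weighted Moore bound, which we prove with non-backtracking random walks in the spirit of Alon, Hoory and Linial [1]. Once we have guessed how the packing uses the small graph, the treewidth drops to $O(\ell)$.

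**Cycle-HitPack.** As in [5], we repeatedly find a packing and guess a path that the solution must hit. The difficulty is to locate the deleted vertices on this path, which may be very long. We split the stretch in front of each deleted vertex greedily into *pieces*, much as in Hébrard's arch factorization of a word [7]. Each piece costs $O(\log p)$ bits to describe.

After one further guess, every hub is avoided by some maximum packing of the remaining graph. We show that there are then only $O(p\log p/\log\log p)$ pieces in total. Two consecutive pieces contain a spare cycle for every hub adjacent to both. A maximum packing that avoids a hub must block all spare cycles of this hub, and the spare cycles of the blocking hubs must be blocked in turn. With too many pieces, the set of blocking hubs would grow beyond the number of hubs available. This argument draws on the Hall-type reasoning of the expansion lemma [13] and on Haxell's alternating trees [6].

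### 2.2 Lower Bounds

We use the encoding of cycles by intervals in words, and the selector gadget, of Bodlaender, Thomassé and Yeo [2]. A solution cuts each of $k$ words once. The position of a cut consists of $D=\Theta(\log p/\log\log p)$ digits of $\Theta(\log p)$ bits each. The main task is to let a packing read any cut although the graph has only $O(k)$ hubs.

Hubs are shared in two ways. First, a group of $g$ words shares $O(g)$ hubs per digit, which works because we force the digits to form a permutation; compare the permutation encodings in [9]. Second, $D$ groups share these hubs, and the hubs of the previous digit determine which group may use them. For Theorem 1.5 we make $p$ logarithmic in the size of a Clique instance, a strategy also used by Molter [11].

## 3 Cycle Packing Parameterized by $\ell$

In this section we prove Theorem 1.2. Logarithms are binary. Input graphs are simple. In auxiliary multigraphs, self-loops and pairs of parallel edges count as cycles, and a self-loop adds two to the degree.

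The *2-core* $H^\circ$ of a multigraph $H$ is what remains after repeatedly deleting vertices of degree at most one. The *core vertices* are the vertices of degree at least three in $H^\circ$, together with one chosen vertex from each component of $H^\circ$ that is a cycle. They split $H^\circ$ into *threads*: paths between core vertices, possibly with equal ends, that have no core vertex inside.

Let $\mathrm{core}(H)$ be the multigraph on the core vertices with one edge for each thread. Its cycles correspond to those of $H$, and two cycles of $H$ intersect only if they share a core vertex. A vertex of $\mathrm{core}(H)$ has degree at least three unless its only edge is a self-loop.

The first lemma is essentially from [10]. We include its short proof.

**Lemma 3.1.** *There are a constant $c$ and a polynomial-time algorithm that, given $G$ and $t\ge2$, either correctly reports $\nu(G)\ge t$ or returns a set $Z$ of at most $6t$ vertices such that $\mathrm{core}(G-Z)$ has at most $t^c$ edges.*

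*Proof.* Start with $Z=\varnothing$. While $\mathrm{core}(G-Z)$ has a cycle with at most six vertices, add these vertices to $Z$. Different rounds give disjoint cycles of $G$, so after $t$ rounds we report $\nu(G)\ge t$. Otherwise we stop with a simple graph $K=\mathrm{core}(G-Z)$ of minimum degree at least three and girth at least seven.

Suppose that $\nu(G)<t$. By the Erdős–Pósa theorem, $K$ has a feedback vertex set $F$ of size $f=O(t\log t)$. Consider degrees in the forest $K-F$.

A vertex of degree at most one has two neighbors in $F$. As $K$ has no 4-cycle, there are at most $f^2$ such vertices, and hence at most $f^2$ vertices of degree at least three. The vertices of degree two therefore induce at most $2f^2$ paths. Each of them has a neighbor in $F$, so by the girth bound a matching among them has at most $f^2$ edges.

Thus $K$ has $O(f^2)$ vertices, and at most $t^c$ edges for a suitable constant $c$. If $K$ has more edges, we may report $\nu(G)\ge t$. ∎

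**Lemma 3.2 (Light Cycle).** *In a nonempty multigraph with at most $m$ edges and minimum degree at least three, one can find in polynomial time a cycle $C$ with $\prod_{v\in V(C)}(\deg v-1)\le(2m)^6$.*

*Proof.* Put $M=2m$, which bounds the number of vertices and all degrees. A self-loop or a pair of parallel edges is a suitable cycle, so assume that the graph is simple.

Fix an edge $v_0v_1$ and extend it to a walk by moving from $v_i$ to a uniformly random neighbor other than $v_{i-1}$. A walk $v_0\dots v_t$ is followed with probability $1/\omega$, where $\omega=\prod_{i=1}^{t-1}(\deg v_i-1)$. Stop as soon as $\omega>M$. This happens because every factor is at least two, and at that moment $\omega\le M^2$.

Every outcome has probability less than $1/M$. Hence there are more than $M$ outcomes, and two of them end at the same vertex. In a forest a non-backtracking walk is determined by its ends, so the union of these two walks contains a cycle. The inner vertices of the two walks contribute at most $M^4$ to its product, and the two common ends at most $M^2$.

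A cycle of minimum product can be found by one shortest-path computation per edge, with multiplicative vertex weights. ∎

**Lemma 3.3 (Few Packings).** *Let $K$ be a multigraph with $m\ge1$ edges and no isolated vertices, and let $J\subseteq V(K)$. In time $(2m)^{O(\ell)}$ one can either correctly report $\nu(K)\ge\ell$ or list all edge sets of maximum degree at most two whose odd-degree vertices are exactly $J$. The list has at most $(2m)^{24\ell}$ entries.*

*Proof.* Start with $K'=K$ and repeat the following while $K'$ has a cycle. If $\mathrm{core}(K')$ has a self-loop, let $C$ be this self-loop. Otherwise let $C$ be the cycle of $\mathrm{core}(K')$ given by Lemma 3.2. For each vertex $v$ of $C$, let $E_v$ be the set of edges at $v$ in the 2-core of $K'$. Then delete all these sets from $K'$.

The vertices of $C$ now lie on no cycle of $K'$, so different rounds give disjoint cycles of $K$. After $\ell$ rounds we report $\nu(K)\ge\ell$.

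Otherwise we end with a forest $K'$. Since $d+1\le(d-1)^2$ for $d\ge3$, each round satisfies $\prod_{v\in V(C)}(1+|E_v|)\le(2m)^{12}$; for a self-loop this is immediate. An edge set $R$ of maximum degree at most two contains at most two edges of each $E_v$. So there are at most
$$\prod_v(1+|E_v|)^2\le(2m)^{24\ell}$$
choices for $R\setminus E(K')$. Given this choice, $R\cap E(K')$ is a subset of a forest with prescribed degree parities. There is at most one such subset, and it is found by peeling off leaves. ∎

*Proof of Theorem 1.2.* It suffices to decide whether $\nu(G)\ge\ell$. The cycles are then found by deleting edges for as long as the answer stays positive. We may assume $\ell\ge2$.

Apply Lemma 3.1 with $t=\ell$, and put $H=G-Z$ and $K=\mathrm{core}(H)$. Unless we learn that $\nu(G)\ge\ell$, Lemma 3.3 lets us list all pairs $(R,Y)$ such that

- $Y\subseteq V(K)$ and $|Y|\le2|Z|$, and
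- $R\subseteq E(K)$ has maximum degree at most two, and its odd-degree vertices lie in $Y$.

There are $\ell^{O(\ell)}$ such pairs. Obtain $G_{R,Y}$ from $G$ by deleting every edge of $H$ that is incident with a core vertex outside $Y$ and does not lie on a thread of $R$.

*Every cycle packing of $G$ is contained in some $G_{R,Y}$.* Let $R$ consist of the threads that the packing uses entirely. Let $Y$ consist of the covered core vertices whose degree in $R$ is less than two. Cycles inside $H$ contribute nothing to $Y$. Removing $Z$ from the other cycles leaves at most $|Z|$ paths. On such a path, consecutive core vertices are joined by a thread, so only the first and the last core vertex can belong to $Y$. Hence $(R,Y)$ is on the list. A core vertex outside $Y$ is uncovered or has both of its packing edges on threads of $R$, so no edge of the packing is deleted.

*Every $G_{R,Y}$ has treewidth $O(\ell)$.* A cycle of $G_{R,Y}-(Z\cup Y)$ is a union of threads of $R$. Since $R$ has maximum degree at most two, distinct such cycles are disjoint. Thus $G_{R,Y}-(Z\cup Y)$ has a tree decomposition of width at most two, computable in polynomial time. We add $Z\cup Y$ to all its bags.

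Given a tree decomposition of width $w$, standard dynamic programming computes $\nu$ in time $2^{O(w\log w)}\cdot n^{O(1)}$ (see [3, 10]). We run it on every $G_{R,Y}$ and take the maximum. ∎

## 4 Cycle-HitPack Parameterized by $k+\ell$

We prove the following trade-off, in which the hidden constants do not depend on $h$. We assume $p\ge2$.

**Theorem 4.1.** *For every integer $h\ge4$, Cycle-HitPack can be solved in time $p^{O(hp+k\log p/\log h)}\cdot n^{O(1)}$.*

Theorem 1.1 follows by taking $h=4+\lceil\sqrt{\log p}\,\rceil$ and $h=4$, respectively.

### Step 0: Finding the Hubs

Apply Lemma 3.1 with $t=p$. If $\nu(G)\ge p$, then any $k$ deletions leave $\ell$ disjoint cycles, and we answer No. Otherwise we obtain a set $Z_0$ of at most $6p$ vertices such that the core of $H=G-Z_0$ has at most $p^c$ edges.

### Step 1: Making Every Hub Avoidable

Consider all disjoint sets $S_0,X\subseteq Z_0$ with $S_0\cap U=\varnothing$, $|S_0|\le k$ and $|X|<\ell$. For each such pair, form the instance with graph $G-S_0-X$ and integers $k-|S_0|$ and $\ell-|X|$. Its *hubs* are the vertices of $Z=Z_0\setminus(S_0\cup X)$, and we make them undeletable.

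Call two vertices *equivalent* if they lie on exactly the same cycles of the new graph. This means that each lies on no cycle once the other is removed, which can be tested in polynomial time. In each equivalence class that has deletable vertices, keep one of them deletable and make the others undeletable.

A solution $S$ of such an instance, with graph $G'$, is *normal* if $\nu(G'-S-z)=\nu(G'-S)$ for every hub $z$.

**Lemma 4.2.** *If one of these at most $3^{6p}$ instances has a solution, then so does the input. If the input has a solution, then one of these instances has a normal solution.*

*Proof.* Removing $X$ lowers $\nu$ by at most $|X|$. So adding $S_0$ to a solution of the new instance gives a solution of the input.

Conversely, let $S$ solve the input. Put $S_0=S\cap Z_0$, and choose an inclusion-maximal set $X\subseteq Z_0\setminus S$ with $\nu(G-S-X)=\nu(G-S)-|X|$. Then $|X|<\ell$ and $\nu(G-S-X)<\ell-|X|$. By maximality, removing one more hub does not lower $\nu$. Finally, replace each vertex of $S\setminus S_0$ by the deletable vertex of its class. This does not change the set of surviving cycles. ∎

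From now on we fix one of the new instances and call it $(G,U,k,\ell)$ again. We keep the original value of $p$. Note that $H=G-Z$.

### Step 2: Describing a Solution on a Path

Every component of $H-V(H^\circ)$ is a tree with at most one edge to $H^\circ$. If this edge exists, hang the tree from its end in $H^\circ$. Otherwise root the tree arbitrarily. This gives a rooted forest on $V(H)$ in which all vertices of $H^\circ$ are roots. Let $T_v$ consist of $v$ and its descendants.

A *spine* is a path $Q=q_1\dots q_r$ that is either the interior of a thread or a downward path outside $H^\circ$. The *bush* of $q_i$ is $B(q_i)=T_{q_i}\setminus T_{q_{i+1}}$, where $T_{q_{r+1}}=\varnothing$. The *label* of $q_i$ is the set of hubs with a neighbor in $B(q_i)$.

The bushes of a spine are disjoint and induce trees. At most two edges of $H$ leave $B(q_i)$, and both are incident with $q_i$. These are the *backward* edge, which goes to $q_{i-1}$ if $i>1$, and the *forward* edge, which goes to $q_{i+1}$ if $i<r$.

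Let $S$ be a solution and let $x=q_e\in S$. Let $i_0$ be the index of the previous vertex of $S$ on $Q$, or $0$ if there is none. For $j=1,2,\dots$, let $A_j$ be the union of the labels of all $q_i$ with $i_{j-1}<i<e$.

- If $A_j=\varnothing$, stop and put $d(x)=j-1$.
- Otherwise, let $i_j$ be the least index such that the labels of $q_{i_{j-1}+1},\dots,q_{i_j}$ have union $A_j$. The union of the bushes of these vertices is the $j$th *piece* of $x$.

Two properties are immediate.

**(P1)** The hubs adjacent to the $j$th piece are exactly those in $A_j$, and $A_1\supseteq\dots\supseteq A_{d(x)}\neq\varnothing$.

**(P2)** Every hub adjacent to a bush strictly between the $j$th piece and $x$ belongs to $A_j$.

A *program* moves a pointer along $Q$, starting in front of $q_1$. It has $|Z|+3$ possible instructions:

- $\mathrm{go}(z)$, for $z\in Z$, moves to the next vertex whose label contains $z$;
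- $\mathrm{next}$ moves to the next deletable vertex;
- $\mathrm{delete}$ deletes the current vertex;
- $\mathrm{stop}$ ends the program.

**Lemma 4.3.** *Some program with $1+\sum_{x\in S\cap V(Q)}(d(x)+2)$ instructions deletes exactly $S\cap V(Q)$.*

*Proof.* We treat the vertices $x$ in order. By the minimality of $i_j$, some hub $z$ occurs in the label of $q_{i_j}$ and in no earlier label of the $j$th piece. Thus $\mathrm{go}(z)$ moves the pointer from index $i_{j-1}$ to $i_j$. After $d(x)$ moves, all labels strictly between the pointer and $x$ are empty.

If the label of $x$ is nonempty, one more $\mathrm{go}$ reaches $x$. Suppose it is empty. A cycle through a spine vertex with an empty label uses its backward and its forward edge. So all vertices after the pointer, up to and including $x$, are equivalent. By Step 1, $x$ is the only deletable one, and $\mathrm{next}$ reaches it. In both cases we then delete $x$. ∎

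### Step 3: The Branching Procedure

The procedure maintains a set $S'$ of deleted vertices and a set $W\subseteq V(H)$ that is closed under taking parents. To *guess* means to branch over all possibilities.

1. Put $W=V(H^\circ)$. Guess at most $k$ core vertices and put them into $S'$. Guess at most $k$ threads and, for the interior of each, a program that deletes at least one vertex. Add the deleted vertices to $S'$.
2. Use Theorem 1.2 to look for $\ell$ disjoint cycles in $G-S'$. If there are none, accept.
3. Guess a vertex $v\notin W\cup Z$ that is joined to a hub by an edge of these cycles. There are at most $2|Z|$ choices. Let $Q$ be the downward spine formed by $v$ and its ancestors outside $W$.
4. Guess a program on $Q$ that deletes at least one vertex. Add the deleted vertices to $S'$, add $V(Q)$ to $W$, and return to line 2.

A branch is abandoned as soon as a guess or an instruction is impossible, $|S'|>k$, or $S'$ meets $U$. Thus $S'$ is a solution in every accepting branch. The spines used in one branch are pairwise disjoint.

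**Lemma 4.4.** *For every solution $S$ there is an accepting branch that uses the programs of Lemma 4.3 and in which every spine contains a vertex of $S$.*

*Proof.* We maintain $S'=S\cap W$, which can be arranged in line 1. Suppose that line 2 finds $\ell$ cycles. One of them contains a vertex $x\in S\setminus S'$, and $x\notin W\cup Z$.

The set $T_x$ is disjoint from $W$. It induces a tree, and at most one edge of $H$ leaves it. Hence the cycle contains an edge from some $v\in T_x$ to a hub. For this guess, $Q$ contains $x$. The program of Lemma 4.3 restores $S'=S\cap W$ and enlarges $S'$. So the branch accepts after at most $k$ repetitions. ∎

### Step 4: Bounding the Number of Pieces

Let $\tau$ be the least positive integer with $(h/2)^\tau>|Z|$. Then $\tau=O(1+\log p/\log h)$.

**Lemma 4.5.** *Let $S$ be a normal solution. On the spines of the branch from Lemma 4.4, the vertices of $S$ have at most $2h|Z|+(2\tau+3)k$ pieces in total.*

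*Proof.* For each vertex $x\in S$ on these spines, pair its first piece with the second, the third with the fourth, and so on. The union of a pair is a *slot* if it is disjoint from $S$. The slots of $x$, in their order along the spine, form the *chain* of $x$. There are at most $k$ chains.

If the slot $\sigma$ consists of pieces $2j-1$ and $2j$, put $A^+(\sigma)=A_{2j-1}$ and $A(\sigma)=A_{2j}$. By (P1), $A^+(\sigma)$ is the set of all hubs adjacent to $\sigma$, and
$$\varnothing\ne A(\sigma)\subseteq A^+(\sigma)\subseteq A(\sigma')\qquad\text{whenever }\sigma'\text{ precedes }\sigma\text{ in a chain.}\tag{4.1}$$

**Claim 4.6.** *At most $k$ pieces meet $S$, and the slots are pairwise disjoint.*

*Proof of Claim.* Let $F$ be the rooted forest formed by $S$ and all its ancestors. It has at most $k$ leaves. So its number of roots plus its number of vertices with at least two children is at most $k$.

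Suppose that a piece of $x$ meets $S$ in the bush $B(q)$. Note that $q\notin S$. If $q$ lies on a thread, it is a root of $F$. Otherwise $q$ has two children in $F$: one in $B(q)$, and its successor on the spine, which leads to $x$. Different pieces give different vertices $q$, which proves the first statement.

Slots on the same spine are disjoint, and so are slots on different threads. Now let $Q'$ be a downward spine that is used later than a spine $Q$, and let $u$ be the top vertex of $Q'$. All bushes of $Q'$ lie in $T_u$, which is connected and disjoint from $Q$. If $T_u$ meets a bush of $Q$, it is therefore contained in this bush. Since $T_u$ meets $S$, this bush is not part of a slot. ◇

Say that a slot $\sigma$ *serves* the hubs in $A(\sigma)$. If $\sigma$ serves $z$, then $z$ has a neighbor in both pieces of $\sigma$. As $\sigma$ induces a tree, $G[\sigma\cup\{z\}]$ contains a cycle, and every such cycle contains $z$ and avoids $S$. We call these cycles *local*.

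**Claim 4.7.** *Let some slots have an owner, which is a single hub served by the slot. For every hub $a$ there is a set $N\subseteq Z$ containing $a$ with the following property. Each slot $\sigma$ whose owner lies in $N$ can be charged to a hub in $N\cap A^+(\sigma)$ so that no hub is charged more than twice.*

*Proof of Claim.* Call a cycle *settled* if it lies in $G[\sigma\cup\{z\}]$ for a slot $\sigma$ with owner $z$. Since $S$ is normal, $G-S$ has a maximum packing that avoids $a$. Among these packings choose $\mathcal C$ with the most settled cycles and, subject to that, the most local cycles.

Let $N$ be the set of hubs that lie on no settled cycle of $\mathcal C$. Then $a\in N$. Consider a slot $\sigma$ with owner $z\in N$, in the chain of $x$.

First, $\mathcal C$ meets $\sigma$. Otherwise take a cycle $C_0$ in $G[\sigma\cup\{z\}]$. If $z$ is uncovered, adding $C_0$ gives a larger packing in $G-S$. If $z$ is covered, replacing its cycle by $C_0$ gives more settled cycles and still avoids $a$. Both are impossible.

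Second, $\mathcal C$ contains an edge between $\sigma$ and a hub. Suppose not. A cycle $C\in\mathcal C$ that meets $\sigma$ must then use the backward edge at the start of $\sigma$ and the forward edge at its end. Hence $C$ is the only cycle of $\mathcal C$ that meets $\sigma$. It is not local, because slots are disjoint.

Follow $C$ out of $\sigma$ along the forward edge. It cannot reach the deleted vertex $x$, so it leaves the bushes between $\sigma$ and $x$ by an edge to a hub $z'$. By (P2), $\sigma$ serves $z'$. Replace $C$ by a cycle in $G[\sigma\cup\{z'\}]$. The new packing has the same size, avoids $a$, retains all settled cycles, and has more local cycles. This is a contradiction.

Charge $\sigma$ to a hub $y$ that is joined to $\sigma$ by an edge of $\mathcal C$. Then $y\in A^+(\sigma)$. If $y$ were on a settled cycle of $\mathcal C$, the slot of this cycle would be $\sigma$, and $y$ would be its owner $z\in N$. So $y\in N$. Each hub has at most two edges in $\mathcal C$ and is thus charged at most twice. ◇

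**Claim 4.8.** *There are at most $h|Z|+k\tau$ slots.*

*Proof of Claim.* Let $Y'_0$ be the set of all slots. For $t=0,\dots,\tau$, define the following sets.

- Among the hubs served by slots of $Y'_t$, choose an inclusion-maximal set $R_t$ such that at most $h|R_t|$ slots of $Y'_t$ serve a hub in $R_t$. The empty set satisfies this inequality.
- Obtain $Y_t$ from $Y'_t$ by removing the slots that serve a hub in $R_t$. Let $Z_t$ be the set of hubs served by slots of $Y_t$.
- If $t<\tau$, obtain $Y'_{t+1}$ from $Y_t$ by removing the first remaining slot of every chain.

The sets $R_t$ are pairwise disjoint, so at most $h|Z|+k\tau$ slots are removed in total. It remains to prove that $Y_\tau$ is empty.

For $t\ge1$, every $\sigma\in Y_t$ is preceded in its chain by a slot of $Y_{t-1}$. By (4.1),
$$A^+(\sigma)\subseteq Z_{t-1}\qquad\text{for all }\sigma\in Y_t.\tag{4.2}$$

By the maximality of $R_t$, for every set $I\subseteq Z_t$ at least $h|I|$ slots of $Y_t$ serve a hub in $I$. By Hall's theorem, each $z\in Z_t$ can therefore be given $h$ slots of $Y_t$ that serve it, with no slot given twice for this value of $t$.

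For $z\in Z_0$, let $t\le\tau$ be the largest index with $z\in Z_t$, and let $z$ own the $h$ slots it was given for this $t$. If $t<\tau$, these slots lie in $Y_t\setminus Y_{t+1}$. Hence no slot has two owners.

Suppose that $Y_\tau\neq\varnothing$. Choose $a\in Z_\tau$, take $N$ from Claim 4.7, and put $n_t=|N\cap Z_t|$. For $t\ge1$, the hubs in $N\cap Z_t$ own $hn_t$ slots, all in $Y_t$. By (4.2), these slots are charged to hubs in $N\cap Z_{t-1}$. Thus $hn_t\le2n_{t-1}$. Since $n_\tau\ge1$, we obtain $|Z|\ge n_0\ge(h/2)^\tau>|Z|$, a contradiction. ◇

At most $k$ pairs of pieces fail to be slots, and at most $k$ pieces are unpaired. So there are at most $2(h|Z|+k\tau+k)+k$ pieces. ∎

*Proof of Theorem 4.1.* Run the procedure of Step 3 on every instance from Step 1. Also abandon a branch once its programs have more than
$$b=2h|Z|+(2\tau+6)k=O(hp+k\log p/\log h)$$
instructions in total. Answer Yes if some branch accepts.

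By Lemma 4.2, a positive answer is correct. If the input has a solution, one of the instances has a normal solution. By Lemmas 4.3–4.5, its accepting branch uses at most $b$ instructions.

A branch makes $O(b+k)$ choices, each among $p^{O(1)}$ options, and calls the algorithm of Theorem 1.2 at most $k+1$ times. The running time follows. ∎

## 5 Lower Bounds Parameterized by $k+\ell$

Both lower bounds come from one reduction.

**Lemma 5.1.** *Let $\Gamma$ be a graph with $n\ge1$ vertices. Let $D,m\ge1$ and $g\ge2$ be integers with $(g!)^D\ge n$, and put $\kappa=D^Dm$. In time polynomial in $\kappa$ and $(g!)^D$, one can construct an instance of Cycle-HitPack with*
$$k=2\kappa g\qquad\text{and}\qquad\ell=O(\kappa g+D^{D+1}g\log g)$$
*that has a solution if and only if $\Gamma$ has a clique of size $\kappa$.*

We first derive the two theorems from it.

*Proof of Theorem 1.5.* Let $(\Gamma,\kappa)$ be an instance of Clique with $n$ vertices, where $n$ is sufficiently large. If $\kappa>\log\log n$, then $n$ is bounded in terms of $\kappa$ and we use brute force.

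Otherwise apply Lemma 5.1 with $D=1$, $m=\kappa$ and the least $g$ such that $g!\ge n$. Then $g!\le gn$, $g\log g=O(\log n)$ and $g=O(\log n/\log\log n)$. The instance has polynomial size and satisfies $p=O(\log n)$. A $2^{O(p)}$ dependence would solve it in polynomial time, so Clique would be fixed-parameter tractable. ∎

*Proof of Theorem 1.4.* Consider a graph on $[q]\times[q]$ with $q$ sufficiently large. Let $D$ be the largest integer with $D^D\le q^{1/4}$, so $D=\Theta(\log q/\log\log q)$. Put $m=\lceil\sqrt q/D^D\rceil$ and $g=\lceil3\sqrt q/D\rceil$. Then $\kappa=D^Dm$ lies between $\sqrt q$ and $2\sqrt q$.

Split the rows into $\kappa$ nonempty groups of at most $\lceil\sqrt q\rceil$ rows. The vertices of $\Gamma$ are the cliques that consist of one vertex from each row of one group. Two of them are adjacent if they come from different groups and their union is a clique. The input is positive exactly when $\Gamma$ has a clique of size $\kappa$. If $\Gamma$ has no vertices, we answer No.

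The graph $\Gamma$ has at most $q^{\lceil\sqrt q\rceil+1}$ vertices, whereas $\log((g!)^D)=(3/2+o(1))\sqrt q\log q$. So Lemma 5.1 applies. In time $2^{O(\sqrt q\log q)}$ it produces an instance with
$$p=O(q/D+q^{3/4}\log q)=O(q\log\log q/\log q).$$
Hence $p\log^2p/\log\log p=O(q\log q)$. Since $p$ tends to infinity with $q$, the excluded algorithm would decide the input in time $2^{o(q\log q)}$. ∎

The rest of this section proves Lemma 5.1.

### 5.1 Gadgets

We describe the instance by words over a set of *letters* and one special symbol $\square$. Each word becomes a path with one vertex per position. Each letter becomes a further vertex, adjacent to all positions where it occurs. Only the positions carrying $\square$ are deletable, and we call the deleted ones *cuts*. We let $\ell$ be the total number of letters.

An *interval* of a letter $z$ is a contiguous subword with at least two positions that starts and ends with $z$. A set of letters is *placeable* if its letters can be given pairwise disjoint intervals that contain no cut. The letters form a feedback vertex set of size $\ell$. So $\ell$ disjoint cycles survive the cuts exactly when the set of all letters is placeable.

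The following gadget is an adaptation of the composition in [2].

**Lemma 5.2 (Selector).** *Consider a collection of words and a nonempty family $\mathcal F$ of sets of letters, called tests. One can add $\lceil\log|\mathcal F|\rceil$ letters and one word without $\square$ so that, for any set of cuts, the set of all letters is placeable if and only if some test is placeable in the original words.*

*Proof.* For each test $T$, form a *test word* by concatenating $zz$ over all original letters $z\notin T$. Repeat test words until there are $2^r$ of them, where $r=\lceil\log|\mathcal F|\rceil$. For $i=1,\dots,r$, pair up the current words and replace each pair $u,u'$ by $y_i\,u\,y_i\,u'\,y_i$, where $y_i$ is a new letter. Add the resulting word.

An interval of $y_r$ covers one of the two halves of this word. The interval of $y_{r-1}$ must lie in the other half and covers half of it, and so on. Thus any placement of $y_1,\dots,y_r$ completely covers all test words but at most one. If all letters are placed, there is therefore a test whose letters are all placed in the original words.

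Conversely, we can place $y_1,\dots,y_r$ so that the word of any chosen test $T$ is untouched. All original letters outside $T$ can then be placed in that word. ∎

### 5.2 Construction of the Instance

Put $\Omega=[D]^D\times[m]$, so $|\Omega|=\kappa$. The construction has two identical *sides* with disjoint sets of letters. We describe one side.

For each $w=(w_1,\dots,w_{D+1})\in\Omega$ there is a *block* of $g$ words, the *tracks* $(w,1),\dots,(w,g)$. For $t\in[D+1]$, a *$t$-line* is a maximal set of blocks that agree in all coordinates other than the $t$th. We set $k=2\kappa g$, the number of tracks on both sides together.

**Letters.** Put $B=D\lceil\log g\rceil$ and fix an injective encoding of $[g]^D$ by $B$ bits. The letters have levels.

- *Level 0.* Each track $c$ has three letters $\mu_c,\lambda_c,\rho_c$.
- *Level $t\in[D]$.* For each $s\in[g]$, every $t$-line has four *left* letters $a_s^1,a_s^2,a_s^3,\hat a_s$ and four *right* letters $b_s^1,b_s^2,b_s^3,\hat b_s$. We call $s$ their *index*. The letters with a hat are *long*, and the others are *short*.
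- *Level $D+1$.* Every $(D+1)$-line has letters $x_{j,i,\beta}$ for $j\in[g]$, $i\in[B]$ and $\beta\in\{0,1\}$.

**Tracks.** At each level $t\ge1$, the track $c=(w,j)$ uses the letters of the $t$-line through $w$. For $t\le D$, let $L_t$ list the left letters of level $t$, each once, and let $R_t$ list the right letters in the same way.

For $\alpha\in[g]^D$ with bits $\beta_1,\dots,\beta_B$, put
$$L_{D+1}(\alpha)=\prod_{i=1}^Bx_{j,i,\beta_i}\,x_{j,i,\beta_i},\qquad M_{D+1}(\alpha)=\square,$$
and let $R_{D+1}$ be empty. Products denote concatenation. For $t=D,\dots,1$ and $\alpha\in[g]^{t-1}$, define with the letters of level $t$
$$M_t(\alpha)=\prod_{s=1}^g\Big(a_s^1a_s^2a_s^3\;L_{t+1}\;\hat a_s\;M_{t+1}(\alpha s)\;\hat b_s\;R_{t+1}\;b_s^1b_s^2b_s^3\Big),$$
where $L_{D+1}$ stands for $L_{D+1}(\alpha s)$. The track is the word
$$\mu_c\;\lambda_c\,L_1\,\lambda_c\;M_1\;\rho_c\,R_1\,\rho_c\;\mu_c .$$

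A *$t$-node* is the subword around some $M_t(\alpha)$ that runs from the start of the preceding $L_t$ to the end of the following $R_t$. We call $M_t(\alpha)$ its *middle*.

Suppose that the track has exactly one cut, namely $M_{D+1}(v_1\dots v_D)$. We call $v_t$ the *value* of the track at level $t$. The *current* $t$-node is the one that contains the cut. The following facts can be read off the definition.

**(O1)** For $t\ge1$, all occurrences of letters of level at least $t$ lie in $t$-nodes.

**(O2)** For $t\in[D]$, each level-$t$ letter of the track occurs exactly twice in every $t$-node and exactly once in its middle. The middle of a $(D+1)$-node contains no letter.

**(O3)** In the current $t$-node, the interval of a level-$t$ left letter with index $s$ avoids the cut if and only if $s\le v_t$. For a right letter the condition is $s\ge v_t$. Any two of these left intervals intersect, and so do any two of these right intervals.

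**(O4)** In the current $t$-node, the intervals of $a^1_{v_t}$ and $b^1_{v_t}$ cover all $(t+1)$-nodes except the current one, which they do not touch. The intervals of $\hat a_{v_t}$ and $\hat b_{v_t}$ cover the same nodes and also the current $(t+1)$-node outside its middle.

A block is *regular at level $t$* if its tracks have pairwise distinct values at level $t$. A block $w$ that is regular at all levels in $[D]$ *encodes* a tuple $\pi=(\pi_1,\dots,\pi_D)$ of permutations of $[g]$, where $\pi_t(j)$ is the value of $(w,j)$ at level $t$. Fix a surjection $\varphi$ from these tuples onto $V(\Gamma)$.

**Routes.** For $w^*\in\Omega$ and $\tau\in[D+1]$, the *route* $P(w^*,\tau)$ is the following set of letters of one side.

- It contains $\lambda_c$ and $\rho_c$ for all tracks $c$ of blocks $w$ with $w_1\ne w_1^*$.
- For every $1\le t<\tau$ and every block $w$ that agrees with $w^*$ in the first $t$ coordinates, it contains $2g$ letters of the $t$-line through $w$. These are all $a_s^1$ and $b_s^1$ if $w_{t+1}=w^*_{t+1}$, and all $\hat a_s$ and $\hat b_s$ otherwise.

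For fixed $t$, the blocks in the second item lie on distinct $t$-lines.

**Tests.** There are three kinds of tests.

**(T1)** For each track $c$, the set $\{\mu_c\}$.

**(T2)** For each side, each $w\in\Omega$, each $\tau\in[D]$ and each $r\in[g-1]$, two tests. Each consists of $P(w,\tau)$ and the first $g-r+1$ letters of one of the following two sequences from the $\tau$-line through $w$:
$$a^1_{r+1},a^2_{r+1},a^3_{r+1},a^1_{r+2},\dots,a_g^3\qquad\text{and}\qquad b^1_{g-r},b^2_{g-r},b^3_{g-r},b^1_{g-r-1},\dots,b_1^3 .$$

**(T3)** For a block $w$ and a tuple $\pi$, let $X(w,\pi)$ consist of those letters $x_{j,i,\beta}$ of the $(D+1)$-line through $w$ for which $\beta$ is the $i$th bit of $(\pi_1(j),\dots,\pi_D(j))$. Call $(w,\pi,w',\pi')$ *forbidden* if either

- $w=w'$ and $\varphi(\pi)\ne\varphi(\pi')$, or
- $w\neq w'$ and $\varphi(\pi)\varphi(\pi')$ is not an edge of $\Gamma$.

For each forbidden quadruple, one test consists of $P(w,D+1)\cup X(w,\pi)$ on the first side and $P(w',D+1)\cup X(w',\pi')$ on the second side.

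Applying Lemma 5.2 to the tracks and these tests completes the construction. A set of at most $k$ cuts is a solution exactly when no test is placeable in the tracks.

### 5.3 Correctness

In this subsection, all placements are in the tracks. The first lemma says that a route confines the shared letters of level $\tau$ to one block.

**Lemma 5.3.** *Suppose that every track has exactly one cut and every block is regular at all levels $1\le t<\tau$. Let $T$ be a set of level-$\tau$ letters of the $\tau$-line through $w^*$. Then $P(w^*,\tau)\cup T$ is placeable if and only if $T$ can be placed inside the current $\tau$-nodes of the tracks of $w^*$.*

*Proof.* Suppose that $T$ can be placed there. Give the level-0 letters of the route their unique intervals. For each $1\le t<\tau$ and each block that agrees with $w^*$ in the first $t$ coordinates, put the two route letters with index $v_t$ into the current $t$-node of each track. By regularity, this uses every route letter of level $t$ exactly once.

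A track that receives letters of level $t\ge1$ receives no letter of level 0, and only short letters at the levels in between. By (O3) and (O4), the intervals are therefore disjoint and avoid the cuts. The tracks of $w^*$ receive only short letters, so their current $\tau$-nodes remain available for $T$.

Conversely, fix a placement of $P(w^*,\tau)\cup T$. Call a position *$t$-free* if no interval of a letter of level less than $t$ covers it. We prove the following for $t=1,\dots,\tau$.

> $(\ast)$ Let $w$ agree with $w^*$ in the first $t-1$ coordinates. In each track of $w$, all $t$-free occurrences of letters of level at least $t$ lie in the current $t$-node. If $w_t\ne w_t^*$, they lie in its middle.

For $t=1$ this follows from (O1) and the intervals of $\lambda_c$ and $\rho_c$.

Assume $(\ast)$ for $t$, and let $w$ agree with $w^*$ in the first $t$ coordinates. Every other block on the $t$-line through $w$ agrees with $w^*$ in the first $t-1$ coordinates and differs in the $t$th. By $(\ast)$ and (O2), a level-$t$ letter has at most one $t$-free occurrence in each track of such a block, so it cannot be placed there. Thus all placed level-$t$ letters of this line lie in the current $t$-nodes of the tracks of $w$. For $t=\tau$ and $w=w^*$, this is the assertion of the lemma.

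Now let $t<\tau$. The route contains $g$ left letters of this line. By (O3), each track of $w$ receives exactly one of them, and its index is at most the value of the track. Both the indices and the values run through $[g]$, so every index equals the corresponding value. The same holds for the right letters. Now (O1) and (O4) give $(\ast)$ for $t+1$. ∎

**Lemma 5.4.** *Let $\tau\in[D]$. Under the assumptions of Lemma 5.3 on tracks and blocks, a block $w$ is regular at level $\tau$ if and only if none of the tests (T2) for $w$ and $\tau$ is placeable.*

*Proof.* By Lemma 5.3 and (O3), the left test for $r$ is placeable exactly when its $g-r+1$ letters of level $\tau$ can be assigned to distinct tracks of $w$ so that each index is at most the value of the track. The right tests are symmetric under the reflection $s\mapsto g+1-s$.

If $w$ is regular, only $g-r$ tracks have a value larger than $r$. So no left test is placeable, and by symmetry no right test is.

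Otherwise, let $u_1\le\dots\le u_g$ be the sorted values and put $\Delta=\max_j|u_j-j|\ge1$. By symmetry, we may assume that $u_r=r+\Delta$ for some $r$, and then $r\le g-1$. For $0\le i\le g-r$, the $(i+1)$st letter of the left sequence for $r$ has index $r+1+\lfloor i/3\rfloor$. Moreover,
$$u_{r+i}\ge r+\max\{\Delta,\;i-\Delta\}\ge r+1+\lfloor i/3\rfloor .$$
For the last inequality, use the first term if $i<3\Delta$. Otherwise $i-\Delta\ge2i/3\ge i/3+1$. Hence this test is placeable. ∎

*Proof of Lemma 5.1.* Suppose first that every track has exactly one cut and every block is regular at all levels. The current $(D+1)$-node of $(w,j)$ contains exactly those letters $x_{j,i,\beta}$ that spell the position of its cut, each in two adjacent positions. By Lemma 5.3, $P(w,D+1)\cup X(w,\pi)$ is placeable if and only if $w$ encodes $\pi$. The sides share no letters or tracks. So the test (T3) for $(w,\pi,w',\pi')$ is placeable exactly when $w$ encodes $\pi$ on the first side and $w'$ encodes $\pi'$ on the second.

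*From a clique to a solution.* Let $\{u_w:w\in\Omega\}$ be a clique of size $\kappa$. On both sides, cut each track once so that block $w$ encodes a tuple in $\varphi^{-1}(u_w)$. This uses $k$ cuts. No test (T1) is placeable, because every track is cut. No test (T2) is placeable, by Lemma 5.4. No test (T3) is placeable, because no forbidden quadruple is encoded.

*From a solution to a clique.* Consider a solution. By (T1), every track contains a cut, and by the choice of $k$ it contains exactly one. If some block were not regular at some level, then Lemma 5.4, applied to the least such level, would give a placeable test. So every block encodes a tuple, and hence a vertex of $\Gamma$. By (T3), the two copies of a block encode the same vertex, and different blocks encode adjacent vertices. These vertices form a clique of size $\kappa$.

*Size.* There are $6\kappa g$ letters of level 0. For each $t\in[D]$, each side has $\kappa/D$ different $t$-lines, so the levels $1,\dots,D$ contribute $16\kappa g$ letters in total. Each side has $D^D$ lines at level $D+1$, which contribute $4D^DgB$ letters in total.

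The number of tests is at most $2\kappa g+4\kappa Dg+\kappa^2(g!)^{2D}$, so the selector adds $O(\log\kappa+Dg\log g)$ letters. Altogether $\ell=O(\kappa g+D^{D+1}g\log g)$. Each track has length $O(g^D(g+B))$, and each test word has length at most $2\ell$. The construction therefore takes time polynomial in $\kappa$ and $(g!)^D$. ∎
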